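# Photon ring ratios of spherically symmetric black holes and sharp tests of the null energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A luminous ring around a black hole appears as a direct image and a sequence of photon rings, with radii $\ell_0,\ell_1,\ell_2,\dots$. Tests based on these radii usually need a parametric family of metrics, a prior on the emission radius, or the limit of high ring order. We give a test for static, spherically symmetric black holes that needs none of them. We prove that if the null energy condition holds and $4/5\le\ell_0/\ell_1\le5/4$, then every higher ring inside the first is at most as large as predicted by the Schwarzschild model fitted to $\ell_0$ and $\ell_1$. Equality for a single ring forces the metric to be exactly Schwarzschild outside the pericenter of that ring's photons. The test does not use the mass, the distance or the emission radius. It is optimal, since every smaller value of $\ell_2$ occurs. We also prove that the fitted mass is a lower bound on the total mass.

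## I. Introduction

Light emitted near a black hole (BH) reaches a distant observer along infinitely many paths. The observer sees a direct image of radius $\ell_0$ and photon rings of radii $\ell_n$, which accumulate at the critical curve [1–4]. The $n=1$ ring is a target of proposed space interferometry [5].

Wielgus [6] computed these radii numerically for six one-parameter families of spherical BHs. He found that $\ell_0$ mostly measures the emission radius $r_{\rm e}$, while $\ell_1$ and $\ell_2$ respond to the metric. Following a proposal of Broderick et al. for Kerr [7], he suggested using $\ell_2/\ell_1$ to eliminate the mass-to-distance ratio $M/D$. His test is carried out family by family, and it requires a prior on $r_{\rm e}/M$, through which $M/D$ reenters.

Later work has gone in three directions.

- Parametrized metrics and emission models were surveyed in [8]. The gap between rings of order $n\ge2$ was obtained in the strong deflection approximation, as a function of $r_{\rm e}$, in [9].
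- The ring spacing was related to the Lyapunov exponent $\gamma$ and to the curvature at the photon sphere [10,11]. These relations are asymptotic in $n$.
- Energy conditions were shown to bound the critical radius, $\ell_{\rm c}\le3\sqrt3M$ [12,13], and the Lyapunov exponent [14,15]. In particular, the null energy condition (NEC) gives $\gamma\le\pi$ [15].

The last bounds hold for whole classes of metrics, but they concern the limit $n\to\infty$. Moreover, $\gamma=\pi$ does not imply that the spacetime is Schwarzschild [15].

Here we prove an exact inequality for the lowest rings. Let $\mathcal R_2$ be the function that gives $\ell_2/\ell_1$ in terms of $\ell_0/\ell_1$ in the Schwarzschild spacetime. We show that the NEC implies

$$
\frac{\ell_2}{\ell_1}\le\mathcal R_2\!\left(\frac{\ell_0}{\ell_1}\right)\qquad\text{for}\qquad \frac45\le\frac{\ell_0}{\ell_1}\le\frac54 , \tag{1}
$$

with equality only for Schwarzschild. Within an infinite-dimensional class of metrics, three angular radii can therefore identify the Schwarzschild geometry. Precise statements are in Sec. V. The treatment is analytic, and all decimal constants are evaluations of elementary functions.

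## II. Astrophysical assumptions

We adopt the source model of [6]: a thin luminous circle of unknown radius $r_{\rm e}$, centered on the BH. For a face-on observer, a ring of order $n$ is formed by rays that sweep the angle

$$
\delta_n=\left(n+\tfrac12\right)\pi \tag{2}
$$

between the source and infinity. Its radius $\ell_n$ is their impact parameter.

The face-on view is not essential. An inclined circle crosses the plane of the sky at two opposite points, and rays from these points again sweep the angles (2). The central chord of the $n$-th image along this line of nodes is therefore $2\ell_n$ at any inclination [8,9]. All our results apply to these chords.

Our only restriction on the source is a condition on the measured ratio

$$\rho=\ell_0/\ell_1 .$$

In Schwarzschild, the allowed window contains all emission radii from $3.125M$ to $6M$. It thus covers the value $r_{\rm e}=(4.5\pm0.7)M$ inferred for M87* in [6].

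## III. Non-Kerr black holes obeying the null energy condition

We consider

$$
ds^2=-f\,dt^2+\frac gf\,dr^2+r^2d\Omega^2 , \tag{3}
$$

where $f$ and $g$ are smooth and positive for $r>r_{\rm h}>0$, and $f(r_{\rm h})=0$. At infinity we require $f=1-2M/r+O(r^{-2})$, $df/dr=2M/r^2+O(r^{-3})$ and $g=1+O(r^{-2})$.

We call the BH *admissible* if $R_{\mu\nu}k^\mu k^\nu\ge0$ for all null vectors $k$ outside the horizon. In general relativity this is the NEC. We use no field equations, and we allow any number of photon spheres.

Introduce

$$
x=\int_r^\infty\frac{\sqrt g}{r^2}\,dr,\qquad V(x)=\frac f{r^2},\qquad E=\ell^{-2}. \tag{4}
$$

We trace rays backward from the observer. A dot denotes a derivative with respect to the swept angle $\phi$, and $V'=dV/dx$. Then $x(0)=0$ and

$$
\dot x^2=E-V(x),\qquad \ddot x=-\tfrac12V'=-(1-\nu)x, \tag{5}
$$

where

$$
\nu=1-\frac{V'}{2x}=3\mu(x)\,x . \tag{6}
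$$

Equation (6) defines a mass function $\mu$, with $\mu\to M$ as $x\to0$. A Schwarzschild BH of mass $m$ has $x=1/r$, $V=V_m\equiv x^2-2mx^3$ and $\mu\equiv m$. For $g\equiv1$, $\mu$ is the effective mass used in [15].

The following lemma is a variant of the monotone mass argument of Yang and Lü [13].

**Lemma 1.** *For an admissible BH:*

*(a) $xV''+2x\ge2V'$ wherever $V'\ge0$.*

*(b) The function $\bar\mu=\min\{\mu,1/(3x)\}$ is positive and nonincreasing.*

*(c) If $\mu$ is constant and $V'>0$ on $(0,x_1)$, then the metric is Schwarzschild there.*

*Proof.* Put $h(x)=1/r$. The metric is $h^{-2}$ times the product metric $-Vdt^2+dx^2/V+d\Omega^2$. For the product metric, $\phi$ is an affine parameter, and the Ricci tensor contracted twice with the tangent $k=d/d\phi$ equals $1+V''/2$. The conformal factor adds $2\ddot h/h$, so

$$
R_{\mu\nu}k^\mu k^\nu=1+\frac{V''}2+\frac{2h''(E-V)-h'V'}{h}.
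$$

This is nonnegative for all $E\ge V$ exactly when

$$
h''\ge0,\qquad (2+V'')\,h\ge2h'V' . \tag{7}
$$

Since $h$ is convex and $h(0)=0$, we have $h\le xh'$. This proves (a).

Next,

$$
\mu'=-\frac{xV''+2x-2V'}{6x^3}, \tag{8}
$$

so $\mu'\le0$ wherever $\mu\le1/(3x)$. Hence $\bar\mu$ is nonincreasing. Where $V'\le0$ it equals $1/(3x)>0$. Every point with $V'>0$ has a deeper point with $V'=0$, because $V$ vanishes at the horizon. This proves (b).

In case (c), Eqs. (7) and (8) give $h\ge xh'$, so $h=xh'$. Since $h'=g^{-1/2}\to1$ at infinity, we get $h=x$, $g=1$ and $f=1-2\mu/r$. ∎

Since $\nu>0$, the quantity $\dot x\sin\phi-x\cos\phi$ increases from zero. Thus no ray turns at $\phi\le\pi/2$, and the direct image is always formed by a ray that has not yet turned.

For $g\equiv1$, Eqs. (7) and (8) show that the NEC is equivalent to $\mu'\le0$. Four of the families in [6] have the following mass functions, with $X=q^2x^2$:

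| Metric | $\mu(x)$ |
|---|---|
| Reissner–Nordström | $M-\frac23q^2x$ |
| Bardeen | $M(1+X)^{-5/2}$ |
| Hayward | $M(1+2Mq^2x^3)^{-2}$ |
| Ayón-Beato–García | $M(1+X)^{-5/2}-\frac23q^2x(1+X)^{-3}$ |

All four decrease, the last for $\lvert q\rvert\le3M/2$, which includes its BH range. The Einstein–Maxwell-dilaton BH is admissible because its matter fields obey the NEC. The Kazakov–Solodukhin BH is not admissible, since it has $\mu=M+q^2x/3+O(x^3)$.

## IV. Photon ring calculations

Let $\Phi(E)$ be the angle at which a ray reaches its pericenter. The ray passes the source radius at the angle $\psi(E)$ on the way in, and at $\delta(E)=2\Phi(E)-\psi(E)$ on the way out. The function $\psi$ is strictly decreasing. Writing $E_n=\ell_n^{-2}$, we use the scale-free variables

$$
A=1-\frac{E_0}{E_1}=1-\rho^{-2},\qquad B_n=\frac{E_n}{E_1}-1 . \tag{9}
$$

### A. The Schwarzschild template

Take units in which the Schwarzschild mass is $1/3$, and write $y=1/r$. Then $V=y^2-\frac23y^3$ and $\ddot y=-y+y^2$. The photon sphere is at $y=1$, where $V=1/3$. Put $\beta=\sqrt{3E}$.

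Substitute $u=y\sqrt{1-2y/3}$ in the integral for $\Phi$. Lagrange inversion gives $dy/du=\sum_ju^j\,[y^j](1-2y/3)^{-(j+1)/2}$, and termwise integration yields the standard bending series

$$
2\Phi=\pi+\sum_{j\ge1}\frac{d_j}{j}\beta^j,\qquad 
d_j=j\left(\frac2{3\sqrt3}\right)^{j}\frac{\sqrt\pi\,\Gamma(\frac{3j+1}2)}{j!\,\Gamma(\frac j2+1)} . \tag{10}
$$

Here $d_1=4/(3\sqrt3)$, $d_2=5\pi/18$ and $d_{j+2}/d_j=1+5/[9j(j+2)]$. Stirling's formula gives $d_j\to1$. It follows that

$$
1-\frac5{18j}<d_j<1,\qquad d_j>0.91\ \ \text{for } j\ge3. \tag{11}
$$

In particular, $\Phi$ increases from $\pi/2$ to infinity as $\beta$ goes from 0 to 1, and $E\,d\Phi/dE$ increases with $E$.

Let $a_-$ be the pericenter of the ray with $\Phi=3\pi/2$. A *template* is a Schwarzschild BH with its source at $y=a\in(0,a_-]$. On a template, $\delta(E)$ increases to infinity from a value at most $3\pi/2$. There is thus exactly one ring of each order, and $E_1<E_2<\dots<1/3$.

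We denote by $\rho_-$ and $\rho_+$ the values of $\rho$ at $a=a_-$ and at $a=1/2$. The latter corresponds to $r_{\rm e}=6M$.

### B. Comparison with a Schwarzschild ray

We return to general units. Let $x(\phi)$ be a ray of an admissible BH. Let $y(\phi)$ be a ray with the same $E$ in a Schwarzschild spacetime of mass $m$, and suppose that $y$ has a pericenter. Then $\nu_{\rm S}\equiv3my<1$. The Wronskian $W=\dot xy-x\dot y$ satisfies

$$
W(0)=0,\qquad \dot W=(\nu-\nu_{\rm S})\,xy,\qquad \frac{d}{d\phi}\frac xy=\frac W{y^2}, \tag{12}
$$

and $x/y\to1$ as $\phi\to0$.

**Lemma 2.** *Suppose that $x$ and $y$ both increase on $[0,T]$.*

*(a) If $W(c)\le0$ and $\dot W(c)<0$, then $\dot W<0$ on $[c,T]$.*

*(b) If $\dot y(T)=0$, then $W\ge0$ and $\dot x\ge\dot y$ on $[0,T]$.*

*Proof.* Since $\nu_{\rm S}<1$, the inequality $\dot W<0$ is equivalent to $\min\{\nu,1\}<\nu_{\rm S}$, that is, to $\bar\mu(x)\,x/y<m$. As long as $W\le0$, both $\bar\mu(x)$ and $x/y$ are positive and nonincreasing. The inequality therefore persists, and it keeps $W$ negative. This proves (a).

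If $W$ were negative somewhere, there would be a point with $W<0$ and $\dot W<0$. By (a), $W(T)<0$, whereas $W(T)=\dot x(T)y(T)\ge0$. So $W\ge0$. Hence $x\ge y$ and $\dot x\ge(x/y)\dot y\ge\dot y$. ∎

Now let $x$ have energy $E_1$ and a pericenter $x_{\rm p}$ at the angle $\Phi>\pi/2$. By (10), there is a unique mass $m$ for which $y$ reaches its pericenter $y_{\rm p}$ at the same angle. We call this $y$ the *reference ray*, and put

$$
v=\nu(x_{\rm p}),\qquad w=3my_{\rm p},\qquad \Lambda=\frac{\ddot x(\Phi)}{\ddot y(\Phi)}=\frac{(1-v)x_{\rm p}}{(1-w)y_{\rm p}} .
$$

The single number $\Lambda$ controls the true ray from above and the potential beyond its pericenter from below.

**Lemma 3.** *We have $\Lambda\ge1$, and*

$$
\dot y\le\dot x\le\Lambda\dot y\qquad\text{on }[0,\Phi], \tag{13}
$$

$$
V'(x_{\rm p}+\Lambda s)\ge\Lambda V_m'(y_{\rm p}+s)>0\qquad\text{for }0\le s<\frac{1-w}{w}\,y_{\rm p}. \tag{14}
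$$

*Proof.* Lemma 2(b) gives $W\ge0$ and the first inequality in (13). Since $W(\Phi)=0$, we have $\dot W(\Phi)\le0$, that is, $v\le w$.

Let $Z=\dot x\ddot y-\ddot x\dot y$. From (5) and $W\ge0$,

$$
Z=(1-\nu)x\dot y-(1-\nu_{\rm S})\dot xy\le(\nu_{\rm S}-\nu)\,x\dot y .
$$

Wherever $Z>0$ we thus have $\nu<\nu_{\rm S}<1$. Lemma 1(a) then gives $V''/2\ge1-2\nu$, and

$$
\dot Z=\left(2\nu_{\rm S}-1+\tfrac12V''\right)\dot x\dot y\ge2(\nu_{\rm S}-\nu)\,\dot x\dot y>0 .
$$

A positive $Z$ would keep growing, contrary to $Z(\Phi)=0$. Hence $Z\le0$. The ratio $\dot x/\dot y$ has derivative $-Z/\dot y^2$, so it is nondecreasing from 1 to $\Lambda$. This proves (13).

By Lemma 1(b), $V'(x)\ge2x(1-vx/x_{\rm p})>0$ for $x_{\rm p}\le x<x_{\rm p}/v$. As $V$ increases there, this interval lies outside the horizon. Put $t=s/y_{\rm p}$ and $u=(1-v)t/(1-w)\ge t$. Then $x_{\rm p}+\Lambda s=x_{\rm p}(1+u)<x_{\rm p}/v$, and

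$$
V'(x_{\rm p}+\Lambda s)\ge2\Lambda y_{\rm p}(1+u)(1-w-vt)\ge2\Lambda y_{\rm p}(1+t)(1-w-wt).
$$

The last expression equals $\Lambda V_m'(y_{\rm p}+s)$. ∎

We now compare the rings. Suppose that $x$ forms an $n=1$ ring and turns before reaching the source, so that $\Phi<3\pi/2$. It first passes the source radius at $\psi_1=2\Phi-3\pi/2$. Place a source at $y(\psi_1)$ in the reference spacetime. This gives a template whose $n=1$ ray is $y$. We mark the quantities of this template with hats, so $\hat E_1=E_1$.

**Proposition 4.** *(a) If $\hat A\le0$, then $A\le\hat A$. If $\hat A\ge0$, then $\hat A\le A\le\Lambda^2\hat A$.*

*(b) For each $n\ge2$ there is a ring of order $n$ with $\ell_n<\ell_1$, and every such ring satisfies $B_n\ge\Lambda^2\hat B_n$.*

*(c) If $\Lambda=1$ and $B_n=\hat B_n$, then the metric is Schwarzschild outside the pericenter of that ring's ray.*

*Proof.* (a) Changing the integration variable from $x$ to the angle along the $n=1$ ray gives

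$$
\psi(E_1+\epsilon)=\int_0^{\psi_1}\frac{d\phi}{\sqrt{1+\epsilon/\dot x^2}} . \tag{15}
$$

The same formula with $\dot y$ gives $\hat\psi$. The direct images solve $\psi=\pi/2$ and $\hat\psi=\pi/2$. So $E_0-E_1$ and $\hat E_0-E_1$ both have the sign of $\psi_1-\pi/2$.

For $\epsilon\ge0$, Eq. (13) gives $\psi\ge\hat\psi$, and hence $E_0\ge\hat E_0$ when $\hat A\le0$. For $\epsilon\le0$ it gives

$$
\psi(E_1+\epsilon)\le\hat\psi(E_1+\epsilon)\le\psi(E_1+\Lambda^2\epsilon),
$$

where we read an angle as infinite if the ray does not reach the source radius. Taking $\epsilon=\hat E_0-E_1$ proves the second claim.

(b) Let $x_\gamma$ be the first zero of $V'$ beyond $x_{\rm p}$. The function $\delta(E)$ is continuous on $[E_1,V(x_\gamma))$, starts at $3\pi/2$, and diverges at the upper end. This proves existence.

Let $0<\epsilon<1/(27m^2)-E_1$, and define

$$
G(s)=\frac{V(x_{\rm p}+\Lambda s)-E_1}{\Lambda^2},\qquad G_m(s)=V_m(y_{\rm p}+s)-E_1 .
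$$

By (14), $G'\ge G_m'>0$. So $G$ and $G_m$ reach the value $\epsilon$ at points $s_*\le s_m$. Splitting the ray at $x_{\rm p}$, we find

$$
\delta(E_1+\Lambda^2\epsilon)=\int_0^{3\pi/2}\frac{d\phi}{\sqrt{1+\Lambda^2\epsilon/\dot x^2}}+2\int_0^{s_*}\frac{ds}{\sqrt{G(s_*)-G(s)}} . \tag{16}
$$

The angle $\hat\delta(E_1+\epsilon)$ is given by the same formula with $\dot y$, $G_m$, $s_m$ and $\Lambda=1$.

Both rays are symmetric about $\Phi$, so $|\dot x|\le\Lambda|\dot y|$ throughout. The first term of (16) is therefore at most its reference value.

In the second term, replacing $G$ by $G_m$ can only increase the integral. Write $G_m=c_1s+c_2s^2-2ms^3$, where $c_1>0$. The new integral is

$$
\int_0^1\frac{du}{\sqrt{c_1(1-u)/s_*+c_2(1-u^2)-2ms_*(1-u^3)}},
$$

which increases strictly with $s_*$. Since $s_*\le s_m$, we conclude that

$$
\delta(E_1+\Lambda^2\epsilon)\le\hat\delta(E_1+\epsilon). \tag{17}
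$$

For $\epsilon<\hat E_n-E_1$ the right side is below $\delta_n$. The incoming angle is smaller still. So no ring of order $n$ has $E_1<E_n<E_1+\Lambda^2(\hat E_n-E_1)$.

(c) If $\Lambda=1$, then $x=y$ on $[0,\Phi]$, so $V=V_m$ up to $x_{\rm p}$. Equality in (17) forces $s_*=s_m$. Together with $G'\ge G_m'$, this gives $G=G_m$ on $[0,s_*]$. Now apply Lemma 1(c). ∎

### C. Ring ratios of the template

It remains to find how the template ratios depend on the source position. We again set the mass to $1/3$. In this subsection, $E_n'=dE_n/da$.

**Lemma 5.** *For the templates and every $n\ge2$:*

*(a) As $a$ increases on $(0,a_-]$, $E_1$ increases and $\rho$ decreases strictly from $\infty$ to $\rho_-$.*

*(b) $\rho_-<4/5$ and $\rho_+>5/4$.*

*(c) $B_n$ decreases strictly with $a$ for $a\ge1/2$.*

*(d) $B_n/A$ increases strictly with $a$ where $a\ge1/2$ and $A>0$.*

*Proof of (a).* Let $\xi=\partial y/\partial E$ and $H=2E\xi/y$, so that $H(0)=1$. Differentiating the equation of motion and the energy equation with respect to $E$ gives

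$$
\frac d{d\phi}(y^2\dot H)=y^3H,\qquad \left(E-\tfrac13y^3\right)H+y\dot y\dot H=E . \tag{18}
$$

So $H$ increases along each ray. Let $\xi_n$ and $H_n$ be the values at the source on the ray of order $n$. Differentiating $y(\delta_n;E_n)=a$ gives

$$
E_n'=\frac1{\xi_n}=\frac{2E_n}{aH_n}>0 . \tag{19}
$$

On the direct ray $\dot y>0$ and $E_0>V(a)$. The $n=1$ ray has already reached its pericenter $w_1\ge a$. Hence (18) gives

$$
H_0<\frac{E_0}{E_0-a^3/3}<\frac{1-2a/3}{1-a}\le\frac{1-2w_1/3}{1-w_1}\le H_1 .
$$

By (19), $E_0/E_1$ increases strictly. It tends to zero as $a\to0$.

*Proof of (b).* The equation of motion is equivalent to

$$
y(\phi)=\sqrt E\sin\phi+\int_0^\phi\sin(\phi-s)\,y(s)^2\,ds . \tag{20}
$$

The ratio $y/\sin\phi$ increases, and $\int_0^\phi\sin(\phi-s)\sin^2s\,ds=(1-\cos\phi)^2/3$. So for $\phi\le\pi/2$,

$$
\tfrac13E(1-\cos\phi)^2\le y-\sqrt E\sin\phi\le\tfrac13y^2\tan^2(\phi/2). \tag{21}
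$$

For the direct ray, with $b=\sqrt{E_0}$, this reads

$$
b+\tfrac13b^2\le a\le b+\tfrac13a^2 . \tag{22}
$$

From (10) and (11), for every $J\ge0$,

$$
-\frac{5\pi^2}{108}<2\Phi-\pi+\ln(1-\beta)<-\sum_{j=1}^J\frac{1-d_j}j\beta^j . \tag{23}
$$

At $a=a_-$, the $n=1$ ray has $2\Phi=3\pi$, so $1-\beta<e^{-2\pi}<0.002$. Since $1-\beta^2=(1-a_-)^2(1+2a_-)$, we get $a_->0.96$.

On the direct ray $y\le\sin\phi$. Inserting this bound in (20) and iterating once more gives

$$
a\le b+\frac{b^2}3+\frac b{18}+\frac19\left(\frac{83}{15}-\frac{7\pi}4\right).
$$

The right side is below $0.96$ for $b\le0.73$. So $b>0.73$ at $a_-$, and $\rho_-<1/(0.73\sqrt3)<4/5$.

At $a=1/2$, consider the ray with $\beta=0.9455$. Equation (23) with $J=3$ gives $2\Phi<3\pi/2+1.04$. If this ray reached $y=1/2$ at some $\phi\le1.04$, then (21) would give

$$
\frac12\le\frac{0.9455}{\sqrt3}\sin1.04+\frac{\tan^20.52}{12}<0.499 .
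$$

So $\psi>1.04$ and $\delta<3\pi/2$. The $n=1$ ray therefore has

$$
\beta_1>0.9455,\qquad k\equiv\tfrac13-E_1<0.036 \tag{24}
$$

for all $a\ge1/2$. At $a=1/2$, Eq. (22) gives $b\le(\sqrt{15}-3)/2<0.4365$. Hence $\rho_+>0.9455/(0.4365\sqrt3)>5/4$.

*Proof of (c).* Write $y=Y(\phi-\Phi;w)$, where $Y(t;w)$ is the even solution with pericenter $w$. Then $\chi=\partial Y/\partial w$ obeys $\ddot\chi=(2Y-1)\chi$, with $\chi(0)=1$ and $\dot\chi(0)=0$. With $t_n=\delta_n-\Phi(E_n)$,

$$
\frac{aH_n}2=\frac{E_n\,\chi(t_n;w_n)}{2w_n(1-w_n)}+\sqrt{E_n-V(a)}\;\left(E\frac{d\Phi}{dE}\right)_{E_n}.
$$

While $Y\ge1/2$, $\chi$ is positive and nondecreasing in $t$. Thus $Y$ increases with $w$, and by its equation so does $\chi$. Since $w_n>w_1\ge a\ge1/2$, we get $t_n>t_1$ and $\chi(t_n;w_n)\ge\chi(t_1;w_1)$. Both terms above are then larger for order $n$ than for order 1. So $H_n>H_1$, and (19) proves the claim.

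*Proof of (d).* The derivative of $B_n/A=(E_n-E_1)/(E_1-E_0)$ has the sign of

$$
E_n'(E_1-E_0)+E_0'(E_n-E_1)-E_1'(E_n-E_0).
$$

The first term is positive, and $E_2\le E_n<1/3$. It therefore suffices to show

$$
(E_2-E_1)\,\xi_1\,E_0'>N\equiv\tfrac13-E_0 . \tag{25}
$$

We bound the three factors in turn.

First, $\psi(E_1)<\pi/2$ because $A>0$, and $\psi(E_2)\ge a/\sqrt{E_2}\ge\sqrt3/2$. Since $d_j<1$,

$$
\ln\frac{1-\beta_1}{1-\beta_2}\ge2\Phi(E_2)-2\Phi(E_1)=\pi+\psi(E_2)-\psi(E_1)\ge\frac{\pi+\sqrt3}2 .
$$

With (24), this gives $(1-\beta_2^2)/(1-\beta_1^2)<0.1$. That is, $E_2-E_1>0.9\,k$.

Second, put $p=\sqrt{E_1-V(a)}$. Then $\xi_1=p\,d\delta/dE\ge2p\,d\Phi/dE$. With $z=1-\beta_1$, Eqs. (10) and (11) give

$$
2k\frac{d\Phi}{dE}=\frac{1-\beta_1^2}{2\beta_1}\sum_jd_j\beta_1^{j-1}\ge\left(1+\frac z2\right)(0.91-0.18z)\ge0.91 .
$$

So $\xi_1\ge0.91\,p/k$.

Third, $\eta=\partial y/\partial b$ obeys $\ddot\eta+\eta=2y\eta$, so $\eta/\sin\phi$ increases. Differentiating (20) then gives $\eta(\pi/2)\le1+\frac23a\,\eta(\pi/2)$, that is, $db/da\ge1-2a/3$. With (22),

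$$
E_0'\ge2a\left(1-\tfrac13a\right)\left(1-\tfrac23a\right).
$$

Since $E_0<1/3$, Eq. (22) also gives $a<0.79$. The cubic is concave on $[0.5,0.79]$ and exceeds $0.55$ at both ends. So $E_0'>0.55$.

The left side of (25) thus exceeds $0.45\,p>p/\sqrt5$. By (22), $N<0.16$ and $E_0-V(a)\ge a^4/9\ge1/144$. By (24),

$$
p^2=(E_1-E_0)+(E_0-V(a))\ge\max\{N-0.036,\,0\}+\tfrac1{144}.
$$

For $N\le0.036$ we get $p^2/5\ge1/720>N^2$. On $[0.036,0.16]$, the function $(N-0.036+1/144)/5-N^2$ is concave and positive at both ends. This proves (25). ∎

## V. Photon ring metric tests

By Lemma 5(a), any pair $(\ell_0,\ell_1)$ with $\rho>\rho_-$ is reproduced by exactly one template. Let $M_*$ be its mass, and let $\mathcal R_n(\rho)$ be its value of $\ell_n/\ell_1$. We write $\mathcal B_n(A)=\mathcal R_n^{-2}-1$ for its value of $B_n$.

A general BH can have several rings of the same order. Below, $\ell_1$ is any ring of order one, and all rings come from the same source.

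**Theorem 1 (three rings).** *Let the BH be admissible, and suppose that $\rho_-<\rho\le\rho_+$. This holds in particular if $4/5\le\rho\le5/4$. Then for each $n\ge2$ there is a ring of order $n$ inside $\ell_1$, and every such ring satisfies*

$$
\frac{\ell_n}{\ell_1}\le\mathcal R_n\!\left(\frac{\ell_0}{\ell_1}\right). \tag{26}
$$

*Equality holds if and only if the metric is Schwarzschild outside the pericenter of that ring's ray.*

*Proof.* We first show that $\rho>\rho_-$ forces the $n=1$ ray to turn before it reaches the source. Otherwise $x$ increases on $[0,3\pi/2]$. Apply Lemma 2(b) with the Schwarzschild ray whose pericenter is at $T=3\pi/2$, which is the $n=1$ ray of the template $a=a_-$. Equation (15) with $\psi_1=3\pi/2$ then gives $E_0\ge\hat E_0$. This means $\rho\le\rho_-$, a contradiction.

Proposition 4 therefore applies. If $A\le0$, then $A\le\hat A\le0$, and Lemma 5(a)–(c) gives

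$$
B_n\ge\Lambda^2\mathcal B_n(\hat A)\ge\mathcal B_n(\hat A)\ge\mathcal B_n(A).
$$

If $A>0$, then $0<\hat A\le A\le\Lambda^2\hat A$, and Lemma 5(d) gives

$$
B_n\ge\Lambda^2\mathcal B_n(\hat A)\ge A\,\frac{\mathcal B_n(\hat A)}{\hat A}\ge\mathcal B_n(A).
$$

This is (26). In both chains, equality requires $\Lambda=1$ and $B_n=\hat B_n$, so Proposition 4(c) applies. The converse holds because all three rays then stay in the Schwarzschild region. ∎

In particular, (26) is strict for the five admissible families of Sec. III whenever $q\ne0$.

A simpler consequence needs no upper limit on $\rho$.

**Corollary.** *If the BH is admissible and $\ell_0\ge\ell_1$, then every $n=2$ ring inside $\ell_1$ has $\ell_2<0.98\,\ell_1$.*

*Proof.* The first step of the preceding proof uses only $\rho>\rho_-$. Proposition 4(b) then gives $\ell_2/\ell_1\le\hat\beta_1/\hat\beta_2$. Since $\psi_1\le\pi/2$, the reference template has $2\hat\Phi(E_1)\le2\pi$ and $2\hat\Phi(\hat E_2)>5\pi/2$. Equation (23) with $J=1$ gives $\hat\beta_1<0.9727$ and $\hat\beta_2>0.9928$. ∎

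If only $\ell_0$ and $\ell_1$ are measured, a test is still possible when $M/D$ is known independently.

**Theorem 2 (two rings).** *If the BH is admissible and $\rho>\rho_-$, then $M\ge M_*$. Equality holds if and only if the metric is Schwarzschild outside the pericenter of the $n=1$ ray.*

*Proof.* Suppose that $M\le M_*$. Let $y_*$ be the $n=1$ ray of the fitted template, with pericenter angle $\Phi_*$.

Compare $x$ with a Schwarzschild ray $y$ of the same energy and of mass $m'$ slightly above $M_*$. As $\phi\to0$, we have $\nu/\nu_{\rm S}\to M/m'<1$, so $W$ and $\dot W$ start negative. By Lemma 2(a), $W$ stays negative while both rays increase. Hence $x$ turns first, and $\dot x\le\dot y$ until it does. Letting $m'\downarrow M_*$ gives $\Phi\le\Phi_*$ and $\dot x\le\dot y_*$ on $[0,\Phi]$.

We claim that $\Phi=\Phi_*$. If $A\ge0$, then $\hat A\le A$, and Lemma 5(a) gives $\Phi\ge\Phi_*$. If $A<0$ and $\Phi<\Phi_*$, then (15) at $\epsilon=E_0-E_1>0$ has a shorter range and no larger an integrand than for the fitted template. This would give $\psi(E_0)<\pi/2$, which is false.

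So $y_*$ is the reference ray, and (13) gives $x=y_*$. Thus $\mu\equiv M_*$ up to $x_{\rm p}$ and $M=M_*$. Lemma 1(c) shows that the metric is Schwarzschild there. The converse is immediate. ∎

Let $\ell_{\rm c}=(\max V)^{-1/2}$ be the shadow radius. The rings constructed in Proposition 4(b) have $\ell_n>\ell_{\rm c}$. Letting $n\to\infty$ in (26), we obtain for $\rho_-<\rho\le\rho_+$

$$
\ell_{\rm c}\le3\sqrt3\,M_*\le3\sqrt3\,M .
$$

This places a quantity measured from the two lowest images between the two sides of the shadow bound of [12,13].

Finally, we show that Theorem 1 cannot be sharpened, and that it needs an upper limit on $\rho$.

**Theorem 3 (optimality).** *(a) For every $\rho\in(\rho_-,\rho_+]$, each number in $(0,\mathcal R_2(\rho)]$ occurs as $\ell_2/\ell_1$ for an admissible BH with $\ell_0/\ell_1=\rho$.*

*(b) There are admissible BHs with arbitrarily large $\rho$ that violate (26) for $n=2$.*

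*Proof.* We deform a template of mass $1/3$, keeping $g\equiv1$ and $\mu$ nonincreasing.

(a) Let $w_1$ be the pericenter of the $n=1$ ray. Take $3\mu=1-t\kappa(x)$ with $0\le t<1$. Here $\kappa$ is smooth and nondecreasing, equal to 0 for $x\le w_1$ and to 1 for $x\ge w_1+\sigma$, where $w_1+\sigma<1$. These are admissible BHs with one photon sphere and with unchanged $\ell_0$ and $\ell_1$.

Fix any $E$ above the template value of $E_2$. In the limit $t=1$, the angle $\delta(E)$ has three parts:

- The region $x\le w_1$ contributes less than $3\pi/2$, by an amount independent of $\sigma$.
- The transition layer contributes $O(\sigma)$.
- The inner region, where $\ddot x=-x$, contributes less than $\pi$.

So $\delta(E)<5\pi/2$ for small $\sigma$. As $t$ decreases, $\delta(E)$ varies continuously. Either it diverges when $\max V$ falls to $E$, or it exceeds $5\pi/2$ at $t=0$. Hence $\delta(E)=5\pi/2$ for some $t\in(0,1)$.

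(b) Take $3\mu=1+\kappa(x/\sigma)$, where now $\kappa$ is smooth and nonincreasing, equal to 1 near zero and to 0 on $[1,\infty)$. This describes a distant halo. For $x\ge\sigma$, it lowers $V$ by a constant $C\propto\sigma^3$.

At fixed source position, the angles $\psi$ and $\delta$ equal the template angles at energy $E+C$, up to $O(\sigma C)$. So each of $E_0,E_1,E_2$ shifts by $-C+O(\sigma C)$. Both $A$ and $B_2$ are multiplied by $1+C/E_1$, with errors $O(\sigma C)$. Therefore

$$
B_2-\mathcal B_2(A)=-\frac{CA^2}{E_1}\,\frac d{dA}\frac{\mathcal B_2}{A}+O(\sigma C). \tag{27}
$$

As $a\to0$, Eq. (19) gives $dA/da\to0$. Also $E_n\xi_n\to2E_n^{3/2}\,d\Phi/dE$ for $n\ge1$, and this limit increases with $E_n$. So $dB_2/da$ has a negative limit. It follows that $\mathcal B_2/A$ increases with $A$ for all large $\rho$. There (27) is negative for small $\sigma$. ∎

## VI. Conclusions

For static spherical BHs, the ring ratio test of [6] can be carried out without choosing a family of metrics and without a prior on the emission radius. One fits a Schwarzschild template to $\ell_0$ and $\ell_1$, and then compares its prediction with a measured $n=2$ ring inside $\ell_1$. For $4/5\le\ell_0/\ell_1\le5/4$ there are three possible outcomes.

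- A larger ring excludes every static spherical BH that obeys the NEC.
- An equal ring implies, under the NEC, that the metric is Schwarzschild down to the pericenter of the $n=2$ ray.
- A smaller ring excludes Schwarzschild. It is always compatible with the NEC, so no stronger constraint on these three radii exists.

The results have limits. We have not treated rotation, so spin must be assessed separately before a deviation is attributed to matter or to modified gravity. The three radii must belong to the same emitting feature. The rigidity statements assume exact equality, and we have not quantified them for finite measurement errors. We have also not located the largest $\ell_0/\ell_1$ up to which (26) holds. We have shown only that it exceeds $5/4$ and is finite.

## References

[1] C. Darwin, Proc. R. Soc. A **249**, 180 (1959).

[2] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

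[3] S. E. Gralla, D. E. Holz, and R. M. Wald, Phys. Rev. D **100**, 024018 (2019).

[4] M. D. Johnson et al., Sci. Adv. **6**, eaaz1310 (2020).

[5] A. Lupsasca et al., *The Black Hole Explorer: Photon ring science, detection and shape measurement*, arXiv:2406.09498.

[6] M. Wielgus, *Photon rings of spherically symmetric black holes and robust tests of non-Kerr metrics*, arXiv:2109.10840.

[7] A. E. Broderick, P. Tiede, D. W. Pesce, and R. Gold, *Measuring spin from relative photon ring sizes*, arXiv:2105.09962.

[8] P. Kocherlakota, L. Rezzolla, R. Roy, and M. Wielgus, *Prospects for future experimental tests of gravity with black hole imaging: Spherical symmetry*, arXiv:2307.16841.

[9] F. Aratore, O. Yu. Tsupko, and V. Perlick, *Constraining spherically symmetric metrics by the gap between photon rings*, arXiv:2402.14733.

[10] A. E. Broderick, K. Salehi, and B. Georgiev, *Shadow implications: What does measuring the photon ring imply for gravity?*, arXiv:2307.15120.

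[11] K. Salehi and A. E. Broderick, *From photon rings to spacetime curvature*, arXiv:2612.06429.

[12] M. Cvetič, G. W. Gibbons, and C. N. Pope, Phys. Rev. D **94**, 106005 (2016).

[13] R.-Q. Yang and H. Lü, Eur. Phys. J. C **80**, 949 (2020), arXiv:2001.00027.

[14] E. Gallo and T. Mädler, *Bounds for Lyapunov exponent of circular light orbits in black holes*, arXiv:2412.10328.

[15] R. Kumar Walia, B. Georgiev, and C.-k. Chan, *Universal bounds on black hole observables imposed by energy conditions*, arXiv:2607.11840.
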